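\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\let\le=\leqslant
\let\ge=\geqslant
\newcommand{\g}{\gamma}

\title{Finite groups with a metacyclic Frobenius group of automorphisms: a short proof of the Khukhro--Makarenko theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a Frobenius group $FH$ with cyclic kernel $F$ and complement $H$ acts coprimely on a finite group $G$, and that $C_G(H)$ is nilpotent of class $c$. By a theorem of Khukhro and Makarenko, some characteristic subgroup of $G$ has index bounded in terms of $c$, $|C_G(F)|$, $|F|$ and is nilpotent of class bounded in terms of $c$, $|H|$. A short proof of this theorem is given. The index of the Fitting subgroup is bounded by means of one inequality for representations of groups of class two, without the Hartley--Isaacs theorem. For nilpotent groups, a chain of iterated centralizers in the associated Lie ring replaces the calculus of graded commutators. The resulting bound for the class is cubic, rather than exponential, in the bound for the case $C_G(F)=1$.
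\end{abstract}

\section{Introduction}

Suppose that a Frobenius group $FH$ with cyclic kernel $F$ and complement $H$ acts by automorphisms on a finite group $G$ so that $C_G(H)$ is nilpotent of class $c$. When $C_G(F)=1$, Khukhro, Makarenko, and Shumyatsky \cite{kms} showed that $G$ is nilpotent of $(c,|H|)$-bounded class. This extended the solution of a problem of Mazurov on double Frobenius groups by Makarenko and Shumyatsky \cite{ms}. (A quantity is called $(a,b,\dots)$-bounded if it has an upper bound that depends on $a,b,\dots$ alone.) Khukhro and Makarenko \cite[Theorem~1.1]{km} then allowed the kernel to have fixed points. Our purpose is to give a short proof of their theorem.

\begin{theorem}\label{t-g}
Let a Frobenius group $FH$ with cyclic kernel $F$ and complement $H$ act by automorphisms on a finite group $G$, where $(|G|,|FH|)=1$. If $C_G(H)$ is nilpotent of class at most $c$ and $|C_G(F)|\le m$, then $G$ contains a characteristic subgroup of $(c,m,|F|)$-bounded index that is nilpotent of $(c,|H|)$-bounded class.
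\end{theorem}

Apart from textbook facts, we quote three results, each of which has the same role in \cite{km}. They are the solubility criterion of Wang and Chen (Theorem~\ref{t-wc}), the fixed-point-free theorem for Lie rings from \cite{kms} (Theorem~\ref{t-kms}), and the Bruno--Napolitani lemma on characteristic subgroups (Lemma~\ref{l-bn}). Nothing proved in \cite{km} is used.

Let $f=f(c,|H|)\ge 1$ be the bound for the class in Theorem~\ref{t-kms}, and put
$$
T=f+1,\qquad N=T^3+T^2.
$$
The subgroup that we obtain has class less than $N$, whereas the bound given by the proof in \cite{km} exceeds $T^{3T}$. The nilpotent case of Theorem~\ref{t-g} is deduced from the following statement, in which $\langle U\rangle$ is the subring generated by $U$.

\begin{theorem}\label{t-l}
Let a Frobenius group $FH$ with cyclic kernel $F$ and complement $H$ act by automorphisms on a finite Lie ring $L$, where $(|L|,|FH|)=1$. Let $C_L(H)$ be nilpotent of class at most $c$, let $|C_L(F)|\le m$, and let $\g_{N+1}(L)=0$. There is a $(c,m,|F|)$-bounded number $b$, independent of $L$, with the following property. If
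\begin{equation}\label{e-stable}
C_L(F)\cap\g_k(L)\subseteq\g_k(\langle U\rangle)\qquad\text{for all }k\ge1
\end{equation}
whenever $U$ is an $FH$-invariant additive subgroup of index at most $b$ in $L$, then $\g_N(L)=0$.
\end{theorem}

The Lie ring analogue of Theorem~\ref{t-g}, which is \cite[Theorem~1.2]{km}, is not needed here and is not reproved.

We now compare the two parts of the proof with the earlier work. The first part bounds the index of the Fitting subgroup. In \cite[\S\,2]{km} this is done by an induction on $|H|$ for modules in which $F$ has no fixed points, and by the Hartley--Isaacs theorem \cite{hi} for the other modules. Ercan and G\"ulo\u{g}lu \cite{eg} gave a second proof, of a more general result, which also relies on the Hartley--Isaacs theorem. We restrict the modules to a self-centralizing subgroup of class at most two. Then a single inequality (Proposition~\ref{p-dim}) covers both kinds of modules. The sums over orbits of homogeneous components and the commutator argument in its proof are adapted from \cite[Theorem~2.7(c)]{kms} and \cite[\S\,2]{km}.

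The second part concerns nilpotent groups. In \cite{km} it rests on the method of graded centralizers created by Khukhro \cite{kh}. We keep two ideas of that method. One is to pass to a subgroup in which the fixed points can no longer be moved by shrinking it further. The other is to express the fixed points again and again through new elements, each time taken from a subgroup of bounded index that is determined by the earlier ones. Our objects $U_i$, $Y_i$, $Q_i$ in Lemma~\ref{l-chain} descend from the centralizers, representatives, and quasirepresentatives of \cite{kh,km}.

The difference lies in how these ideas are carried out. The collecting processes are replaced by a chain of iterated centralizers, modelled on the upper FC-central series. The combinatorial proposition on the accumulation of subcommutators, imported in \cite{km} from \cite{kh}, is replaced by a short induction along this chain. Neither roots of unity nor patterns of commutators occur in this part, and the induction parameter is one integer.

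\begin{notation}
Throughout, $n=|F|$ and $q=|H|$. Since $q$ divides $n-1$, a $(c,q)$-bounded number is $(c,n)$-bounded. Actions need not be faithful, and \emph{invariant} means $FH$-invariant. We use freely the standard properties of a coprime action of a group $A$ on a finite group $G$. Namely, fixed points in an $A$-invariant quotient are images of fixed points, $G=[G,A]C_G(A)$, and $[G,A,A]=[G,A]$; for abelian $G$ we have $G=[G,A]\times C_G(A)$.
\end{notation}

\section{Almost nilpotency}\label{s-n}

This section reduces Theorem~\ref{t-g} to nilpotent groups. Here the kernel $F$ need not be cyclic. The result is \cite[Theorem~2.1]{km}.

\begin{theorem}\label{t-n}
Let a Frobenius group $FH$ act coprimely on a finite group $G$. If $C_G(H)$ is nilpotent and $|C_G(F)|\le m$, then the Fitting subgroup $F(G)$ has $(m,n)$-bounded index in $G$.
\end{theorem}

The classification of finite simple groups enters through the next theorem only.

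\begin{theorem}[\cite{wc}]\label{t-wc}
If a finite group $A$ acts coprimely on a finite group $G$ and $C_G(A)$ is nilpotent, then $G$ is soluble.
\end{theorem}

We also need a well-known consequence of the Frobenius partition.

\begin{lemma}\label{l-part}
Let $F_1\le F$ and $H_1\le H$, where $H_1$ normalizes $F_1$. Suppose that $F_1H_1$ acts on an abelian group $V$ without $n$-torsion. If $C_V(H_1)=0$, then $F_1$ acts trivially on $V$.
\end{lemma}

\begin{proof}
Write $\sigma(X)$ for the sum of the elements of a subgroup $X$ in the integral group ring. Every nontrivial element of $F_1H_1$ lies in exactly one member of the list $F_1$, $H_1^x$ $(x\in F_1)$. Hence
$$
\sigma(F_1)+\sum_{x\in F_1}\sigma(H_1^x)=\sigma(F_1H_1)+|F_1|\cdot 1 .
$$
The elements $\sigma(H_1^x)$ and $\sigma(F_1H_1)$ annihilate $V$. So $|F_1|v=v\sigma(F_1)$ is fixed by $F_1$ for every $v\in V$, and therefore so is $v$.
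\end{proof}

\begin{proposition}\label{p-dim}
Let $FH$ act coprimely on a finite nilpotent group $R$ of class at most~$2$, and let $V$ be a finite-dimensional $RFH$-module over a field whose characteristic does not divide $|RFH|$. If $C_R(H)$ acts trivially on $C_V(H)$, then
$$
\dim\,[V,[R,F]]\le n\dim C_V(F).
$$
\end{proposition}

\begin{proof}
Extending the field affects neither the hypothesis nor the dimensions, so let the field be algebraically closed. The group $FH$ permutes the homogeneous components $V_i$ of $V$ with respect to $R$. Let $F_i$ and $H_i$ be the stabilizers of $V_i$ in $F$ and $H$; then $H_i$ normalizes $F_i$. Write $V=Y\oplus W$, where $Y$ is the sum of those $V_i$ on which $F_i$ acts trivially and $W$ is the sum of the others. Both summands are $RFH$-submodules.

Let $V_i\subseteq Y$. The sum of the $F$-orbit of $V_i$ has dimension at most $n\dim V_i$. Summation over a right transversal of $F_i$ in $F$ embeds $V_i$ in the fixed space of $F$ in this sum. Hence $\dim Y\le n\dim C_V(F)$, and it suffices to show that $[R,F]$ centralizes $W$.

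Let $V_i\subseteq W$ and $a\in C_R(H)$. We claim that $a$ is trivial on $V_i$. By Lemma~\ref{l-part} the space $E=C_{V_i}(H_i)$ is nonzero. For $v\in E$, the sum $\sum_t vt$ over a right transversal of $H_i$ in $H$ belongs to $C_V(H)$ and is therefore fixed by $a$. Its summands lie in distinct components, each of which is stabilized by $a$. Thus $a$ is trivial on $E$.

For $x\in R$ the central element $[x,a]$ acts on $V_i$ as a scalar $\lambda(x)$, and $\lambda$ is a homomorphism. If $h\in H_i$, then $[x^h,a]=[x,a]^h$ acts on $V_i$ as the same scalar. So $\lambda$ is trivial on $[R,H_i]$. If $x\in C_R(H_i)$, then $x$ stabilizes $E$, so that $[x,a]$ is trivial on $E$ and $\lambda(x)=1$. Since $R=[R,H_i]C_R(H_i)$, it follows that $a$ commutes with $R$ on $V_i$. By Schur's lemma $a$ is a scalar on the homogeneous module $V_i$. This scalar is $1$, as $a$ is trivial on $E$. The claim is proved.

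Consequently, $H$ has no nontrivial fixed points in $\bar R=R/C_R(W)$. By Lemma~\ref{l-part} the group $F$ centralizes the abelian groups $\bar R/\bar R'$ and $\bar R'$. Hence it centralizes $\bar R$, which means that $[R,F]\le C_R(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-n}]
By Theorem~\ref{t-wc} the group $G$ is soluble. As $[G,F]$ is an invariant normal subgroup of index at most $m$, we may assume that $G=[G,F]$. Fix an unrefinable series of invariant normal subgroups of $G$. Let $V$ be one of its factors, an elementary abelian $p$-group, and put $\bar G=G/C_G(V)$. Since $V$ is irreducible under $\bar GFH$, we have $O_p(\bar G)=1$.

Let $R$ be maximal among the invariant normal subgroups of $\bar G$ that are nilpotent of class at most $2$. Then $R$ is a $p'$-group. By a familiar argument, $C_{\bar G}(R)=Z(R)$. Indeed, otherwise let $A/Z(R)$ be the last nontrivial term of the derived series of $C_{\bar G}(R)/Z(R)$. Then $(AR)'\le Z(R)\le Z(AR)$ and $AR>R$, contrary to the choice of $R$.

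The group $C_R(H)$ is covered by $p'$-elements of the nilpotent group $C_G(H)$, and $C_V(H)$ is covered by its $p$-elements. So $C_R(H)$ centralizes $C_V(H)$, and Proposition~\ref{p-dim} gives
$$
|[V,[R,F]]|\le |C_V(F)|^n .
$$
By coprimeness, $[R,F]$ acts faithfully on $[V,[R,F]]$.

If $C_V(F)=0$, then $[R,F]=1$. Hence $\bar G=[\bar G,F]$ centralizes $R$, so that $\bar G=R$ and $\bar G=[R,F]=1$. If $C_V(F)\ne0$, then $|R|\le |[R,F]|\cdot|C_R(F)|\le (m^n)!\,m$. As $\bar G/Z(R)$ embeds in $\operatorname{Aut}R$, the order of $\bar G$ is $(m,n)$-bounded.

The product of the numbers $|C_V(F)|$ over all factors is $|C_G(F)|$, so the second case occurs at most $\log_2m$ times. Therefore $\bigcap_VC_G(V)$ has $(m,n)$-bounded index. This normal subgroup centralizes all factors of the series and hence is nilpotent.
\end{proof}

\section{Lie ring theorem}\label{s-l}

In this section we prove Theorem~\ref{t-l}. From now on $F$ is cyclic. We use the following theorem of Khukhro, Makarenko, and Shumyatsky, stated here for finite rings only.

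\begin{theorem}[{\cite[Theorem~5.6]{kms}}]\label{t-kms}
There is a function $f(c,q)$ with the following property. Let a Frobenius group $FH$ with cyclic kernel $F$ and complement $H$ of order $q$ act by automorphisms on a finite Lie ring $M$ of order coprime to $|F|$. If $C_M(F)=0$ and $C_M(H)$ is nilpotent of class at most $c$, then $M$ is nilpotent of class at most $f(c,q)$.
\end{theorem}

\begin{notation}
Recall that $T=f(c,q)+1$ and $N=T^3+T^2$. We put
$$
r=mN^2nq,\qquad b=m^{(Tr)^N},
$$
and assume that $L$ satisfies the hypotheses of Theorem~\ref{t-l}, including \eqref{e-stable} for this $b$. Let $L_0=C_L(F)$. The additive map $\pi=\frac1n\sum_{x\in F}x$ commutes with $FH$ and projects every invariant additive subgroup $W$ onto $W\cap L_0$.

Commutators are left-normed, and $[W,{}_kA]$ stands for $[W,A,\dots,A]$ with $k$ copies of~$A$. For a subring $A$, an \emph{$A$-module} is an additive subgroup $W$ of $L$ with $[W,A]\subseteq W$.
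\end{notation}

\paragraph{Two forms of the fixed-point-free theorem.}
Part (a) of the next lemma takes the place of \cite[Proposition~3.2]{km}. Its proof uses the usual linearization by variables of square zero.

\begin{lemma}\label{l-two}
{\rm (a)} Let $Q_1,\dots,Q_T$ be invariant additive subgroups of $L$ such that $Q_i\cap L_0=0$ for all $i$ and $[Q_i,Q_j]\subseteq Q_j$ for $i<j$. Then $[Q_1,\dots,Q_T]=0$.

{\rm (b)} Let $A$ be an invariant subring of $L$, and let $W$ and $Z$ be invariant $A$-modules such that $W\cap L_0\subseteq Z$ and $[W,L_0]\subseteq Z$. Then $[W,{}_{T-1}A]\subseteq Z$.
\end{lemma}

\begin{proof}
Let $\Lambda=\mathbb Z[t_1,\dots,t_T]/(t_1^2,\dots,t_T^2)$, and let $FH$ act on the Lie ring $L\otimes\Lambda$ through the first factor. This ring is finite of order coprime to $|FH|$, and its subring of fixed points $C_L(H)\otimes\Lambda$ has class at most $c$. Suppose that $P$ is an invariant subring of $L\otimes\Lambda$ and $I$ is an invariant ideal of $P$ containing $C_P(F)$. By coprimeness Theorem~\ref{t-kms} applies to $P/I$, so $\g_T(P)\subseteq I$.

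(a) For a nonempty set $J\subseteq\{1,\dots,T\}$ let $t_J=\prod_{j\in J}t_j$. Take
$$
P=\bigoplus_J Q_{\max J}\,t_J,\qquad I=0 .
$$
Here $P$ is a subring, because $t_Jt_{J'}=0$ unless $J$ and $J'$ are disjoint, in which case their maxima differ. Also $C_P(F)=0$. Hence $[Q_1t_1,\dots,Q_Tt_T]=0$, as required.

(b) The set $D=\{a\in A\mid [W,a]\subseteq Z\}$ is an invariant ideal of $A$ containing $A\cap L_0$. Take $P=A\oplus Wt_1$ and $I=D\oplus(W\cap Z)t_1$. Then $I$ is an invariant ideal of $P$ containing $C_P(F)$. Hence $[W,{}_{T-1}A]\,t_1\subseteq I$, as required.
\end{proof}

\paragraph{A chain of centralizers.}
Condition \eqref{e-stable} is used only in the following lemma.

\begin{lemma}\label{l-chain}
Let $X_0$ be an invariant subset of $L$ with $|X_0|\le r$. There exist invariant subrings $A_1,\dots,A_T$ and invariant additive subgroups $Z_0\supseteq Z_1\supseteq\dots\supseteq Z_T=0$ such that
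\begin{itemize}
\item[{\rm (i)}] $L_0\cap\g_k(L)\subseteq\g_k(A_i)$ for all $k\ge 1$ and $1\le i\le T$; in particular, $L_0\subseteq A_i$;
\item[{\rm (ii)}] $[Z_{i-1},A_i]\subseteq Z_i$ for $1\le i\le T$;
\item[{\rm (iii)}] $X_0\subseteq Z_0$, and $[Z_i,X_0]\subseteq Z_i$ for $0\le i\le T$.
\end{itemize}
\end{lemma}

\begin{proof}
We construct invariant sets $X_0\subseteq X_1\subseteq\dots\subseteq X_T$ with $|X_i|\le(i+1)r$, and write $S_i=\langle X_i\rangle$. Given $X_{i-1}$, let
$$
U_i=\{u\in L\mid [u,x_1,\dots,x_l]\pi=0\ \text{ for all }l\ge0\text{ and }x_1,\dots,x_l\in X_{i-1}\}.
$$
This subgroup is invariant, and $U_i\cap L_0=0$ by the condition for $l=0$. It is an $S_{i-1}$-module, since $[U_i,X_{i-1}]\subseteq U_i$. Only the values $l<N$ matter, so $U_i$ is the intersection of the kernels of at most $(Tr)^N$ homomorphisms into $L_0$. Hence $|L:U_i|\le b$.

Let $k\le N$. By \eqref{e-stable}, the subgroup $L_0\cap\g_k(L)$ is spanned by the elements $w\pi$, where $w$ runs over the left-normed commutators of weights $k,\dots,N$ in elements of $U_i$. There are at most $m$ distinct elements $w\pi$, and we choose one $w$ for each of them. Do this for every $k\le N$, and let $Y_i\subseteq U_i$ be the union of the $FH$-orbits of the entries of all the chosen commutators. Then $|Y_i|\le mN^2nq=r$. The subring $A_i=\langle Y_i\rangle$ satisfies (i), because $\g_k(A_i)$ is closed under $\pi$. We put $X_i=X_{i-1}\cup Y_i$, which completes the step.

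Now let $Q_i=U_i\cap S_i$. This is an invariant $S_{i-1}$-module containing $Y_i$, and $Q_i\cap L_0=0$. For $i<j$ we have $Q_i\subseteq S_{j-1}$, so $[Q_i,Q_j]\subseteq Q_j$. Thus $[Q_1,\dots,Q_T]=0$ by Lemma~\ref{l-two}(a). Define invariant subgroups by
$$
Z_T=0,\qquad Z_{i-1}=\{z\in L\mid [z,Q_i]\subseteq Z_i\}.
$$
Descending induction shows that $Z_i$ is an $S_i$-module. Indeed, if this holds for $Z_i$, then for $z\in Z_{i-1}$, $s\in S_{i-1}$, and $y\in Q_i$ we have
$$
[z,s,y]=[z,y,s]+[z,[s,y]]\in Z_i .
$$
In particular, $[Z_i,X_0]\subseteq Z_i$. Also $[Z_i,Q_i]\subseteq Z_i$, so $Z_i\subseteq Z_{i-1}$. Hence the elements $a$ with $[Z_{i-1},a]\subseteq Z_i$ form a subring. It contains $Y_i$, and (ii) follows. Finally, $[Q_1,\dots,Q_T]=0$ means that $Q_1\subseteq Z_1$. So $[X_0,Q_1]\subseteq Q_1\subseteq Z_1$, that is, $X_0\subseteq Z_0$.
\end{proof}

\paragraph{Completion of the proof.}
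We apply Lemma~\ref{l-chain} in two ways: first to show that $L_0$ centralizes the factors of a short series of ideals, and then to show that $L$ acts nilpotently on each factor.

\begin{proof}[Proof of Theorem~\ref{t-l}]
Let $K_0=L$, and let $K_{j+1}$ be the ideal generated by $[K_j,L_0]$. These ideals are invariant. We claim that $K_T=0$.

The ideal $K_T$ is spanned by commutators $[x_1,\dots,x_l]$ with $l\le N$ in which at least $T$ of the entries $x_2,\dots,x_l$ belong to $L_0$. Given such a commutator, apply Lemma~\ref{l-chain} to the union $X_0$ of the $FH$-orbits of its entries. By (iii), $x_1\in Z_0$ and commutation with any entry preserves every $Z_i$. By (i) and (ii), commutation with an entry from $L_0$ maps $Z_{i-1}$ into $Z_i$. Hence the commutator lies in $Z_T=0$, and the claim follows.

Next we show that
\begin{equation}\label{e-step}
\g_k(L)\subseteq K_j\quad\text{implies}\quad\g_{k+T^2+T-1}(L)\subseteq K_{j+1}.
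\end{equation}
Suppose that $\g_k(L)\subseteq K_j$ and write $K=K_{j+1}$, so that $[\g_k(L),L_0]\subseteq K$. Apply Lemma~\ref{l-chain} with $X_0=L_0$. We prove by induction on $i$ that
\begin{equation}\label{e-ind}
L_0\cap\g_{k+iT}(L)\subseteq Z_i+K\qquad(0\le i\le T).
\end{equation}
For $i=0$ this holds by (iii). For $i\ge1$ consider the invariant $A_i$-modules
$$
W=\g_{k+(i-1)T}(A_i),\qquad Z=Z_{i-1}+K .
$$
We have $W\cap L_0\subseteq Z$ by the induction hypothesis, and $[W,L_0]\subseteq K\subseteq Z$. So $[W,{}_{T-1}A_i]\subseteq Z$ by Lemma~\ref{l-two}(b). Now (i) and (ii) give
$$
L_0\cap\g_{k+iT}(L)\subseteq\g_{k+iT}(A_i)=[W,{}_{T}A_i]\subseteq[Z,A_i]\subseteq Z_i+K ,
$$
which proves \eqref{e-ind}.

For $i=T$ we obtain $L_0\cap\g_{k+T^2}(L)\subseteq K$. Then Lemma~\ref{l-two}(b) with $A=L$, $W=\g_{k+T^2}(L)$, and $Z=K$ yields \eqref{e-step}.

Starting from $\g_1(L)=K_0$ and using \eqref{e-step} $T$ times, we get $\g_{1+T(T^2+T-1)}(L)\subseteq K_T=0$. Since $1+T(T^2+T-1)\le N$, it follows that $\g_N(L)=0$.
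\end{proof}

\section{Proof of Theorem~\ref{t-g}}

Let $G$ and $FH$ be as in Theorem~\ref{t-g}. The following result, a special case of which suffices here, allows us to disregard the word ``characteristic''. It was extended to all multilinear commutator laws in \cite[Theorem~1]{km-char}.

\begin{lemma}[{\cite[Lemma~3]{bn}}]\label{l-bn}
If a group has a nilpotent subgroup of class at most $l$ and of finite index $k$, then it has a characteristic nilpotent subgroup of class at most $l$ and of $(k,l)$-bounded index.
\end{lemma}

Thus it is enough to find a subgroup of $(c,m,n)$-bounded index that is nilpotent of class less than $N$. The hypotheses are inherited by invariant subgroups, with the same $c$ and $m$. By Theorem~\ref{t-n} we may therefore assume that $G$ is nilpotent.

\paragraph{Induction parameter.}
Let $C=C_G(F)$, and let $b$ be the number in Theorem~\ref{t-l}. For an invariant subgroup $B$ put
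$$
\mu(B)=\sum_{j=1}^N|C\cap\g_j(B)| .
$$
This is a positive integer not exceeding $Nm$. If $G$ has an invariant subgroup $B$ of index at most $b$ with $\mu(B)<\mu(G)$, we replace $G$ by $B$. The process stops after fewer than $Nm$ steps, at a subgroup of index at most $b^{Nm}$. So we may assume that
\begin{equation}\label{e-crit}
C\cap\g_j(B)=C\cap\g_j(G)\qquad(1\le j\le N)
\end{equation}
for every invariant subgroup $B$ of index at most $b$. We show that then $\g_N(G)=1$.

\paragraph{Completion of the proof.}
Let $\Gamma_j=\g_j(G)/\g_{j+1}(G)$, and let $L=\Gamma_1\oplus\dots\oplus\Gamma_N$ be the associated Lie ring of $G/\g_{N+1}(G)$. Then $\g_k(L)=\bigoplus_{j=k}^N\Gamma_j$. By coprimeness, the fixed points of $F$ and of $H$ in $\Gamma_j$ are the images of their fixed points in $\g_j(G)$. Hence $|C_L(F)|\le m$, and $C_L(H)$ is nilpotent of class at most $c$.

To verify \eqref{e-stable}, let $U$ be an invariant additive subgroup of index at most $b$ in $L$. The inverse image $B$ of $U\cap\Gamma_1$ in $G$ is invariant and has index at most $b$. For $j\le N$, the image of $\g_j(B)$ in $\Gamma_j$ is spanned by Lie commutators of weight $j$ in elements of $U\cap\Gamma_1$. By \eqref{e-crit} this image contains $C_{\Gamma_j}(F)$. Therefore
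$$
C_L(F)\cap\g_k(L)=\bigoplus_{j=k}^NC_{\Gamma_j}(F)\subseteq\g_k(\langle U\rangle)\qquad\text{for all }k .
$$
By Theorem~\ref{t-l} we have $\g_N(L)=0$, that is, $\g_N(G)=\g_{N+1}(G)$. As $G$ is nilpotent, $\g_N(G)=1$. \qed

\end{document}
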